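\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\KF}{K_\zeta(F)}
\newcommand{\ZF}{Z_\zeta(F)}
\newcommand{\tKF}{\tilde K_\zeta(F)}
\newcommand{\tZF}{\tilde Z_\zeta(F)}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
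\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Cyclic splitting and center of the skein algebra]{Cyclic Splitting and the Center of the Kauffman Bracket Skein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a root of unity $\zeta$, the Kauffman bracket skein algebra of a surface is an order in a division algebra. We study this division algebra and its center for surfaces of negative Euler characteristic. If the order of $\zeta$ is not divisible by $8$, we show that the division algebra is a tensor product of cyclic algebras, one for each curve of a pants decomposition, with no extension of the center. If the order is divisible by $4$ and the genus is positive, the center is purely transcendental. If the order is divisible by $8$ and the surface is a sphere with an odd number $p\ge5$ of punctures, the center is unirational but not stably rational.
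\end{abstract}

\maketitle

\section{Introduction}

Fix a surface $F$ of genus $g$ with $p$ punctures and negative Euler characteristic, and a root of unity $\zeta\in\BC$. Put $m=\ord(\zeta^4)$ and $n=3g-3+p$. Inverting the non-zero central elements of the Kauffman bracket skein algebra $\KF$ gives a division algebra $\tKF$, whose center we denote by $\tZF$. Definitions are recalled in Section \ref{sec.skein}.

By the Unicity Theorem \cite{FKL1}, the field $\tZF$ is the function field of the space of generic irreducible representations of $\KF$, and $\tKF$ is the generic member of this family. Frohman, Kania-Bartoszynska and L\^e \cite{FKL2} computed the dimension and the trace of $\tKF$. They also showed that, as a vector space, it is the tensor product of two subfields coming from pants decompositions. Our main result is a splitting as an algebra.

\begin{thm}[See Theorem \ref{thm.split}]\label{thm.1}
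Suppose $\ord(\zeta)\not\equiv0\pmod 8$. Then
$$\tKF=D_1\otimes_{\tZF}\cdots\otimes_{\tZF}D_n,$$
where each $D_i$ is a cyclic division algebra with center $\tZF$.

If $\ord(\zeta)\not\equiv0\pmod4$, every $D_i$ has degree $m$, and $D_i$ can be chosen to contain the $i$-th curve of any given pants decomposition. If $\ord(\zeta)\equiv4\pmod 8$, then $g$ of the factors have degree $2m$ and the others have degree $m$.
\end{thm}

Thus $\tKF$ is generated over its center by $n$ mutually commuting pairs satisfying Weyl relations $y_ix_i=\omega_ix_iy_i$, whether or not $F$ has punctures. In particular it is an abelian crossed product.

Weyl generators were known to exist in larger algebras. For punctured surfaces they come from the quantum trace of Bonahon and Wong \cite{BW1}, and for closed surfaces from the embedding of Detcherry and Santharoubane \cite{DS}. Both constructions adjoin eigenvalues of holonomies. The closest earlier result is due to Yuan \cite{Yuan}. For closed $F$ and $\ord(\zeta)=2m$, he shows that $\tKF$ becomes a tensor product of cyclic algebras over an extension of $\tZF$ of degree a power of $2$, and he identifies its Brauer class with a class in $K_2$. For the division algebras attached to other groups, see \cite{Div}.

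Our proof of Theorem \ref{thm.1} uses neither embedding. We read off the shape of the Brauer class from the action of Dehn twists and of a reflection of $F$. We then descend to $\tZF$ by an argument of Rowen and Saltman \cite{RS}.

Our second subject is the field $\tZF$. The question is whether the generic irreducible representations can be labeled by independent rational parameters. The answer depends on the surface.

\begin{thm}[See Theorem \ref{thm.rat}]\label{thm.2}
If $g\ge1$ and $\ord(\zeta)\equiv0\pmod4$, then $\tZF$ is a purely transcendental extension of $\BC$.
\end{thm}

\begin{thm}[See Theorem \ref{thm.nonrat}]\label{thm.3}
If $g=0$, $p\ge5$ is odd and $\ord(\zeta)\equiv0\pmod8$, then $\tZF$ is unirational but not stably rational over $\BC$.
\end{thm}

Theorem \ref{thm.2} is an application of the observation, used by Rapinchuk, Benyash-Krivets and Chernousov \cite{RBC} for representation varieties, that a commutator equation becomes linear when determinants are left free. The obstruction in Theorem \ref{thm.3} is an unramified Brauer class, as in the example of Artin and Mumford \cite{AM}.

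These results do not give a complete description. We do not know whether Theorem \ref{thm.1} holds when $8$ divides $\ord(\zeta)$. We also do not settle the most prominent case of the rationality question: for closed $F$ of arbitrary genus and $\ord(\zeta)\not\equiv0\pmod4$, it asks whether the $\SL_2(\BC)$-character variety is rational.

Section \ref{sec.alg} contains the algebra that we need. In Section \ref{sec.skein} we describe the center of the skein algebra by a finite cover of the character variety. In Section \ref{sec.torus} we fiber this cover in tori, using a pants decomposition. Theorems \ref{thm.1}, \ref{thm.2} and \ref{thm.3} are proved in Sections \ref{sec.split}, \ref{sec.rat} and \ref{sec.nonrat}.

\section{Cyclic algebras, tori, quaternion algebras}\label{sec.alg}

This section gives a criterion for splitting a division algebra into cyclic factors, and recalls some facts about quaternion algebras.

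\subsection{Notation and conventions}
Every field contains $\BC$. The Chebyshev polynomial $T_l$ is defined by $T_l(z+z^{-1})=z^l+z^{-l}$. The \emph{degree} of a central simple algebra is the square root of its dimension. Brauer groups are written additively. They are torsion groups, so each class has a well-defined \emph{odd component}, of odd order. Our reference for Brauer groups of fields is \cite{GS}.

For $a,b\in L^*$ and $\omega=e^{2\pi i/m}$, let $(a,b)_m$ be the $L$-algebra with generators $x,y$ and relations
$$x^m=a,\qquad y^m=b,\qquad yx=\omega xy.$$
Since $\BC\subset L$, these are exactly the cyclic algebras of degree $m$. We use the same symbol for the Brauer class, which is bimultiplicative and killed by $m$.

For a finite extension $M/L$, restriction followed by corestriction is multiplication by $[M:L]$, and
\begin{equation}\label{eq.proj}
\cores_{M/L}(a,b)_m=(a,N_{M/L}b)_m\qquad\text{for } a\in L^*,\ b\in M^*.
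\end{equation}
If $M/L$ is quadratic with involution $\sigma$, corestriction followed by restriction is $1+\sigma$. Finally, the Brauer group of a regular domain injects into the Brauer group of its field of fractions \cite{AG}.

\subsection{Descent of cyclic algebras}
The argument in the next lemma is that of Rowen and Saltman \cite{RS}.

\begin{lemma}\label{r.dihedral}
Let $m$ be odd, let $L'/L$ be a quadratic extension, and let $u,v\in L'$ have norm $1$. Then $A=(u,v)_m$ contains a central simple $L$-algebra $A_0$ with $A_0\otimes_LL'=A$ and $x+x^{-1}\in A_0$. If $A_0$ is a division algebra, it is cyclic.
\end{lemma}

\begin{proof}
The involution of $L'/L$ extends to an automorphism of $A$ of order two by $x\mapsto x^{-1}$, $y\mapsto y^{-1}$. Let $A_0$ be the fixed algebra. The first statement follows by Galois descent.

We have $u+u^{-1}\ne0$, since $\pm\sqrt{-1}$ has norm $-1$. As $T_m$ is an odd polynomial, $x+x^{-1}$ divides $T_m(x+x^{-1})=u+u^{-1}$, and so it is invertible. The same holds for $y+y^{-1}$. Put
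$$z=(x+x^{-1})^{-1}(y+y^{-1})\in A_0.$$
Let $l$ be odd with $0<l<m$. Then $z^l$ lies in the sum of the spaces $L'[x]y^j$ with $j$ odd and $|j|\le l$. None of these $j$ is divisible by $m$, so $z^l$ has reduced trace $0$. Exchanging the roles of $x$ and $y$, we see that $z^{-l}$ also has reduced trace $0$.

Let $\epsilon_l(z)$ be the $l$-th elementary symmetric function of the roots of the reduced characteristic polynomial of $z$. Newton's identities and induction give $\epsilon_l(z)=\epsilon_l(z^{-1})=0$ for all odd $l<m$. For such $l$ we also get $\epsilon_{m-l}(z)=\epsilon_m(z)\epsilon_l(z^{-1})=0$. Since $m$ is odd, the reduced characteristic polynomial of $z$ is $X^m-a$ with $a\in L^*$.

This polynomial is separable, so it is the minimal polynomial of $z$. If $A_0$ is a division algebra, $L(z)$ is therefore a maximal subfield which is cyclic over $L$.
\end{proof}

\begin{prop}\label{r.criterion}
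Let $m$ be odd, let $D$ be a division algebra of degree $m^n$ with center $L$, and let $M/L$ have degree a power of $2$. Suppose that
$$[D\otimes_LM]=\sum_{i=1}^n(u_i,b_i)_m,$$
where $u_i,b_i\in M^*$ and $e_i:=u_i+u_i^{-1}\in L$. Then $D=D_1\otimes_L\cdots\otimes_LD_n$, where $D_i$ is cyclic of degree $m$ and contains a root of $T_m(X)=e_i$.
\end{prop}

\begin{proof}
Put $L_i=L(u_i)$, and choose $r$ with $r[M:L]\equiv1\pmod{m^n}$. By \eqref{eq.proj},
$$[D]=\sum_i\delta_i,\qquad \delta_i=\cores_{L_i/L}(u_i,w_i)_m,\qquad w_i=N_{M/L_i}(b_i)^r.$$
If $L_i=L$, let $D_i=(u_i,w_i)_m$. Otherwise $L_i/L$ is quadratic, and its involution $\sigma$ inverts $u_i$. The restriction of $\delta_i$ to $L_i$ is then
$$(u_i,w_i)_m+(u_i^{-1},\sigma w_i)_m=(u_i,w_i/\sigma w_i)_m.$$
In this case let $D_i$ be the $L$-algebra that Lemma \ref{r.dihedral} attaches to the last symbol. The classes $[D_i]$ and $\delta_i$ have odd order and the same restriction to $L_i$, so they are equal.

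The algebras $D$ and $\bigotimes_iD_i$ have the same class and the same degree, so they are isomorphic. Hence each $D_i$ is a division algebra, and it is cyclic by Lemma \ref{r.dihedral}. The required root is $x+x^{-1}$.
\end{proof}

\subsection{Algebras over a torus}
Let $k$ be a field and $\BT=\Spec k[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$. Let $\cK$ be a $k[\BT]$-algebra which is finitely generated as a module, and such that $\cK\otimes k(\BT)$ is central simple over $k(\BT)$. Let $\delta\in\Br(k(\BT))$ be the odd component of its class.

\begin{prop}\label{r.torus}
Let $m$ be odd and $u_1,\dots,u_n\in k^*$. Assume that
\begin{itemize}
\item[(i)] the translations by the elements of a Zariski dense subgroup of $\BT(k)$ lift to automorphisms of $\cK$;
\item[(ii)] for some $h_0\in\BT(k)$, the map $h\mapsto h_0h^{-1}$ lifts to an anti-automorphism of $\cK$;
\item[(iii)] $\delta$ is split by $k_1(\BT)$, where $k_1=k(u_1^{1/m},\dots,u_n^{1/m})$.
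\end{itemize}
Then $\delta=\sum_i(u_i,b_i)_m$ for some $b_i\in k(\BT)^*$.
\end{prop}

\begin{proof}
The points at which $\cK$ is not Azumaya form a proper closed subset of $\BT$. By (i) this subset is stable under all translations, so it is empty. Thus $\delta$ lies in the subgroup $\Br(k[\BT])$. By (iii) and regularity, it vanishes in $\Br(k_1[\BT])$.

Let $G=\mathrm{Gal}(k_1/k)$. The ring $k_1[\BT]$ has trivial Picard group. By the Hochschild--Serre sequence, $\delta$ therefore comes from
$$H^2\big(G,k_1[\BT]^\times\big)=H^2(G,k_1^*)\oplus\bigoplus_{j=1}^nH^2\big(G,\tau_j^{\BZ}\big).$$
We have $H^2(G,\BZ)=\Hom(G,\mathbb Q/\BZ)$, and a character $\chi$ in the $j$-th summand gives the cyclic algebra $(\chi,\tau_j)$. Kummer theory now yields
\begin{equation}\label{eq.d1}
\delta=\beta+\sum_j(a_j,\tau_j)_m,
\end{equation}
where $\beta\in\Br(k)$ and each $a_j$ is a monomial in $u_1,\dots,u_n$.

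The map in (ii) fixes $k$ and sends $\tau_j$ to $f_j\tau_j^{-1}$ for some $f_j\in k^*$. It sends $\delta$ to $-\delta$, because its lift reverses products. Hence
\begin{equation}\label{eq.d2}
-\delta=\beta+\sum_j(a_j,f_j\tau_j^{-1})_m.
\end{equation}
Subtracting \eqref{eq.d2} from \eqref{eq.d1} gives $2\delta=\sum_j(a_j,\tau_j^2f_j^{-1})_m$. Since $\delta$ has odd order, it follows that $m\delta=0$. To finish, multiply the last formula by $(m+1)/2$ and expand the $a_j$.
\end{proof}

\subsection{Quaternion algebras}
For a quaternion algebra $Q$, write $\tr$ for the reduced trace, normalized by $\tr 1=2$, and $Q^1$ for the group of elements of reduced norm $1$. Put
$$\Delta(x,y,z)=x^2+y^2+z^2-xyz-4.$$
Part (a) of the next lemma is standard; compare \cite[Chapter 3]{MR}.

\begin{lemma}\label{r.quat}
(a) Let $x,y,z\in k\setminus\{\pm2\}$ with $\Delta=\Delta(x,y,z)\ne0$. Choose $U,V\in\SL_2(\bar k)$ such that $U,V,UV$ have traces $x,y,z$. Then the $k$-span $Q(x,y,z)$ of $1,U,V,UV$ is a quaternion algebra, and
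$$Q(x,y,z)\cong(x^2-4,\Delta)_2\cong(y^2-4,\Delta)_2\cong(z^2-4,\Delta)_2.$$
It contains every subgroup of $\SL_2(\bar k)$ which contains $U,V$ and has all its traces in $k$.

(b) Let $Q$ be a quaternion algebra over $k$. Suppose $C\in Q^1$ and $s\in k$ satisfy $\tr C=T_m(s)\ne\pm2$. Then there is a unique $\mu\in Q^1$ with $\tr\mu=s$ and $\mu^m=C$. It is a rational function of $C$ and $s$.
\end{lemma}

\begin{proof}
(a) The span is an algebra by the Cayley--Hamilton identity. The elements $2U-x$ and $UV-VU$ anticommute, and their squares are $x^2-4$ and $\Delta$. This gives the first symbol. Replacing $2U-x$ by $2V-y$ or by $2UV-z$ gives the others. The last statement follows from the non-degeneracy of the trace form.

(b) Write $s=\lambda+\lambda^{-1}$ in $\bar k$. The eigenvalues $\lambda^{\pm m}$ of $C$ are distinct, so diagonalizing $C$ gives a solution $\mu$ over $\bar k$. Any solution satisfies $\mu^m=S_{m-1}(s)\mu-S_{m-2}(s)$, where $S_l$ is the Chebyshev polynomial of the second kind. Moreover
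\begin{equation}\label{eq.pell}
T_m(s)^2-4=(s^2-4)S_{m-1}(s)^2,
\end{equation}
so $S_{m-1}(s)\ne0$. Hence $\mu=(C+S_{m-2}(s))/S_{m-1}(s)\in Q$.
\end{proof}

\section{Kauffman bracket skein algebra}\label{sec.skein}

Here we recall the skein algebra and relate its center to the character variety.

\subsection{Definition and known results}
Write $F=\bar F\setminus\mathcal V$, where $\bar F$ is a closed connected oriented surface of genus $g$ and $|\mathcal V|=p$. We always assume $2g-2+p>0$. A \emph{simple diagram} is a union of disjoint loops, none of which bounds a disk in $F$. It is \emph{even} if its class in $H_1(\bar F,\BZ_2)$ is zero. The loops around the punctures are denoted by $\partial_1,\dots,\partial_p$.

The algebra $\KF$ is spanned over $\BC$ by the isotopy classes of framed links in $F\times[0,1]$, modulo the Kauffman bracket relations
$$L_\times=\zeta L_0+\zeta^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-\zeta^2-\zeta^{-2})L.$$
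The product is given by stacking. This algebra is a domain, and the simple diagrams form a basis \cite{PS}. The even diagrams span a subalgebra $K^\ev_\zeta(F)$. Let $\ZF$ be the center of $\KF$, let $\tZF$ be its field of fractions, and let $\tKF=\KF\otimes_{\ZF}\tZF$.

An orientation-preserving diffeomorphism of $F$ induces an automorphism of $\KF$. An orientation-reversing one, combined with the flip of $[0,1]$, induces a $\BC$-linear anti-automorphism. In both cases the simple diagrams are permuted in the evident way.

If a simple diagram $\alpha$ consists of $l_i$ parallel copies of pairwise non-isotopic loops $\gamma_i$, put $T(\alpha)=\prod_iT_{l_i}(\gamma_i)$. Recall that $m=\ord(\zeta^4)$ and $n=3g-3+p$, and put $\varepsilon=\zeta^{m^2}$.

\begin{theorem}\label{r.known}
(a) \cite{BW2} There is an algebra homomorphism $\Ch:K_\varepsilon(F)\to\KF$ which sends each loop $\gamma$ to $T_m(\gamma)$.

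(b) \cite{FKL1} The algebra $\KF$ is a finitely generated $\ZF$-module. The center $\ZF$ is a free $\BC[\partial_1,\dots,\partial_p]$-module with basis $\{T(\beta^m)\}$. Here $\beta$ runs over the simple diagrams with no peripheral component, and is required to be even if $\ord(\zeta)\equiv0\pmod4$.

(c) \cite[Theorem 1 and Proposition 7.1]{FKL2} The algebra $\tKF$ is a division algebra. Its degree is $2^gm^n$ if $\ord(\zeta)\equiv0\pmod4$, and $m^n$ otherwise. The curves of any pants decomposition generate over $\tZF$ a maximal subfield.
\end{theorem}

\subsection{The center and the character variety}
Let $\mathcal X$ be the $\SL_2(\BC)$-character variety of $F$, and let $\tr_\gamma\in\BC[\mathcal X]$ be the trace function of a loop $\gamma$. The rule $\gamma\mapsto-\tr_\gamma$ defines an isomorphism $K_{-1}(F)\cong\BC[\mathcal X]$; see \cite{Bu,PS}.

The group $H^1(\bar F,\BZ_2)$ acts on $\mathcal X$ by changing the signs of representations, and the invariant functions are spanned by the even diagrams. Put $H=H^1(\bar F,\BZ_2)$ if $\ord(\zeta)\equiv0\pmod4$, and $H=0$ otherwise.

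For signs $\eta_1,\dots,\eta_p$, define $\mathcal Y$ by
$$\BC[\mathcal Y]=\BC[\mathcal X][s_1,\dots,s_p]\big/\big(T_m(s_j)-\eta_j\tr_{\partial_j}\big)_{j=1}^p.$$
Both $H$ and the diffeomorphisms of $F$ which preserve each puncture act on $\BC[\mathcal Y]$, fixing the $s_j$.

\begin{prop}\label{r.center}
Suppose $\ord(\zeta)$ is even. For suitable signs $\eta_j$ there is an isomorphism $\ZF\cong\BC[\mathcal Y]^H$ which sends $\partial_j$ to $s_j$, and sends $T_{2m}(\gamma)$ to $\tr_\gamma^2-2$ for every loop $\gamma$. It commutes with the diffeomorphisms which preserve each puncture. Unless $\ord(\zeta)\equiv4\pmod8$, one can take every $\eta_j=-1$.
\end{prop}

\begin{proof}
Let $K^\circ$ be $K^\ev_\varepsilon(F)$ if $\ord(\zeta)\equiv0\pmod4$, and $K_\varepsilon(F)$ otherwise. It is free over $\BC[\partial_1,\dots,\partial_p]$ on the elements $T(\beta)$, with $\beta$ as in Theorem \ref{r.known}(b), and $\Ch(T(\beta))=T(\beta^m)$. Therefore $\Ch$, together with $s_j\mapsto\partial_j$, induces an isomorphism
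$$K^\circ[s_1,\dots,s_p]\big/\big(T_m(s_j)-\partial_j\big)_{j=1}^p\cong\ZF.$$
It now suffices to find an isomorphism $K^\circ\to K_{-1}(F)^H$ of the form $\alpha\mapsto\kappa(\alpha)\alpha$ on simple diagrams. We need the signs $\kappa(\alpha)$ to be invariant under the diffeomorphisms in question and to satisfy $\kappa(\gamma^2)=1$ for every loop $\gamma$. We then put $\eta_j=-\kappa(\partial_j)$.

If $\ord(\zeta)\equiv2\pmod4$, then $\varepsilon=-1$, and we take $\kappa=1$.

Two even diagrams in general position cross an even number of times. So their product is unchanged when $\varepsilon$ is replaced by $-\varepsilon$. If $\ord(\zeta)\equiv0\pmod8$, then $\varepsilon=\pm1$, and again we can take $\kappa=1$.

If $\ord(\zeta)\equiv4\pmod8$, then $\varepsilon=\pm i$, and by the same remark we may assume $\varepsilon=-i$. Let $\cA$ be the algebra generated by symbols $[a]$, for $a\in H_1(F,\BZ)$, with relations $[a]^2=1$ and $[a][b]=i^{-a\cdot b}[a+b]$. It is graded by $H_1(F,\BZ_2)$, with one-dimensional pieces. A simple diagram $\alpha$ determines an element $[\alpha]$, independent of orientations. March\'e \cite{Ma} proved that
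$$\alpha\mapsto(-1)^{|\alpha|}\alpha\otimes[\alpha]$$
is an algebra homomorphism $K_{-i}(F)\to K_{-1}(F)\otimes\cA$, where $|\alpha|$ is the number of components.

If $\alpha$ is even, then $[\alpha]$ lies in the commutative subalgebra $\cA^\partial$ generated by the $[\partial_j]$. Choose a character $\chi$ of $\cA^\partial$ and put $\kappa(\alpha)=(-1)^{|\alpha|}\chi([\alpha])$. Then $\kappa(\alpha)=\pm1$ and $\kappa(\gamma^2)=1$. A diffeomorphism preserving each puncture acts on $\cA$ by an automorphism or an anti-automorphism which fixes each $[\partial_j]$. It thus fixes $\cA^\partial$ pointwise and preserves $\kappa$.
\end{proof}

\section{Pants decompositions and the twist torus}\label{sec.torus}

In this section $\ord(\zeta)$ is even and $c_1,\dots,c_n$ is a pants decomposition of $F$. Put $t_i=\tr_{c_i}$. The $t_i$ and the $\tr_{\partial_j}$ are algebraically independent, since monomials in them are, up to sign, distinct simple diagrams.

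Let $k=\BC(\lambda_1,\dots,\lambda_n,z_1,\dots,z_p)$ be the extension of $\BC(t_1,\dots,t_n,s_1,\dots,s_p)$ of degree $2^{n+p}$ given by
$$t_i=\lambda_i+\lambda_i^{-1},\qquad s_j=z_j+z_j^{-1}.$$
Define
$$\mathcal Y_k=\Spec\big(\BC[\mathcal Y]\otimes_{\BC[t,s]}k\big).$$

Each pair of pants has a reflection which preserves each of its three ends. Gluing these reflections gives an orientation-reversing diffeomorphism $\iota$ of $F$ which preserves each $c_i$ and each puncture. The map $\iota$ and the Dehn twists $h_i$ about the $c_i$ act on $\mathcal Y_k$ by $k$-automorphisms.

Parts (a) and (b) below are an algebraic form of Fenchel--Nielsen coordinates; compare \cite{Wh}.

\begin{prop}\label{r.FN}
(a) The scheme $\mathcal Y_k$ is isomorphic to a split torus $\BT$ of dimension $n$ over $k$.

(b) The twists $h_i$ act by translations, which generate a Zariski dense subgroup of $\BT(k)$.

(c) The reflection $\iota$ acts by $h\mapsto h_0h^{-1}$ for some $h_0\in\BT(k)$.
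\end{prop}

\begin{proof}
(a) A $\bar k$-point of $\mathcal Y_k$ is the character of a flat $\SL_2(\bar k)$-bundle whose holonomy has eigenvalues $\lambda_i^{\pm1}$ along $c_i$ and $\eta_jz_j^{\pm m}$ along $\partial_j$.

The boundary traces of each pair of pants satisfy $\Delta\ne0$. This includes the case where two boundary curves coincide in $F$, because $\Delta(x,x,z)=(z-2)(z+2-x^2)$. So the restriction of the bundle to each pair of pants is irreducible, is unique up to isomorphism, and has automorphism group $\{\pm1\}$. It has a model over $k$, with one generator upper triangular and the other lower triangular. The boundary holonomies of this model are diagonalizable over $k$.

A gluing along $c_i$ is an isomorphism of determinant $1$ which intertwines the two boundary holonomies. After choosing eigenbases of determinant $1$, we identify the set of gluings with the diagonal torus $\Gm$. This gives a $k$-morphism $\Gm^n\to\mathcal Y_k$ which is surjective on $\bar k$-points.

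Irreducible flat bundles are determined by their characters. So two systems of gluings have the same image exactly when they differ by automorphisms of the bundles on the pairs of pants. These automorphisms act through a subgroup $N\subset\{\pm1\}^n$. Thus $\BT=\Gm^n/N$ is a split torus, and $\BT\to\mathcal Y_k$ is bijective on $\bar k$-points.

The variety $\mathcal X$ is smooth at irreducible characters; see \cite{Go} for closed surfaces. By generic smoothness, $\mathcal Y_k$ is smooth. In characteristic zero, a bijective morphism from an irreducible variety onto a smooth variety is an isomorphism. This proves (a).

(b) The twist $h_i$ composes the $i$-th gluing with the holonomy along $c_i$. That is, it multiplies the $i$-th coordinate of $\Gm^n$ by $\lambda_i^{\pm1}$ and fixes the others. Since $\lambda_i$ has infinite order, the group generated by the twists is Zariski dense.

(c) As $\iota$ reverses orientation and preserves $c_i$, it conjugates $h_i$ to $h_i^{-1}$. Hence $\iota(h)=h^{-1}\iota(1)$ for every $h$ in the dense subgroup of (b), and therefore for every $h$.
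\end{proof}

\begin{cor}\label{r.M}
The ring $\BC[\mathcal Y]$ is a domain. The field $M=k(\BT)$ is purely transcendental over $\BC$, and it is an extension of $\tZF$ whose degree is a power of $2$.
\end{cor}

\begin{proof}
The domain $\BC[\mathcal X]$ is torsion-free over $\BC[t_i,\tr_{\partial_j}]$, and $\BC[t,s]$ is a finite free module over this ring. So $\BC[\mathcal Y]$ embeds in $k[\mathcal Y_k]=k[\BT]$, and $[M:\BC(\mathcal Y)]=2^{n+p}$. By Proposition \ref{r.center} we have $\tZF=\BC(\mathcal Y)^H$, and $H$ is a finite $2$-group.
\end{proof}

\section{Splitting into cyclic algebras}\label{sec.split}

\subsection{Formulation of the result}

\begin{theorem}\label{thm.split}
Suppose $\ord(\zeta)\not\equiv0\pmod8$, so that $m$ is odd. Let $c_1,\dots,c_n$ be a pants decomposition of $F$.

(a) If $\ord(\zeta)\not\equiv0\pmod4$, then $\tKF=D_1\otimes\cdots\otimes D_n$ over $\tZF$, where $D_i$ is cyclic of degree $m$ and $c_i\in D_i$.

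(b) If $\ord(\zeta)\equiv4\pmod8$, then $\tKF$ is the tensor product over $\tZF$ of $g$ cyclic algebras of degree $2m$ and $n-g$ cyclic algebras of degree $m$.
\end{theorem}

Choosing standard generators in each factor gives a counterpart of the trace formula and of the vector space splitting in \cite{FKL2}.

\begin{cor}
Let $m_1,\dots,m_n$ be the degrees of the factors in Theorem \ref{thm.split}. There are $x_i,y_i\in\tKF$ such that $y_ix_i=\omega_ix_iy_i$ with $\omega_i$ a root of unity of order $m_i$, and such that elements with different indices commute. They have the following properties.

(a) The monomials $\prod_ix_i^{a_i}y_i^{b_i}$ with $0\le a_i,b_i<m_i$ form a basis over $\tZF$, and all of them except $1$ have trace $0$.

(b) The fields $\tZF(x_1,\dots,x_n)$ and $\tZF(y_1,\dots,y_n)$ are maximal subfields. Both are Galois over $\tZF$ with group $\prod_i\BZ/m_i$, and multiplication maps their tensor product bijectively onto $\tKF$.
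\end{cor}

\subsection{Proof of Theorem \ref{thm.split}}
By Barrett \cite{Ba}, there is an algebra isomorphism $K_\zeta(F)\cong K_{-\zeta}(F)$ which multiplies each simple diagram by a sign. So we may assume that $\ord(\zeta)$ is even. Write $L=\tZF$ and $D=\tKF$.

\emph{Step 1: the factor of $2$-power degree.} If $\ord(\zeta)\equiv2\pmod4$, put $D'=D$.

Suppose $\ord(\zeta)\equiv4\pmod8$, so that $\varepsilon=\pm i$. Choose loops $a_l,b_l$ for $l=1,\dots,g$, such that $a_l$ meets $b_l$ once and the different pairs are disjoint. Resolving the crossing gives $a_lb_l=-b_la_l$ in $K_\varepsilon(F)$. Hence $T_m(a_l)$ and $T_m(b_l)$ anticommute in $D$. Their squares are non-zero and central, since $T_m^2=T_{2m}+2$. They therefore generate a quaternion algebra $Q_l$ over $L$, and the $Q_l$ commute with each other. By the double centralizer theorem,
$$D=Q_1\otimes\cdots\otimes Q_g\otimes D'$$
for a division algebra $D'$ with center $L$.

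In both cases $D'$ has degree $m^n$ by Theorem \ref{r.known}(c), and $[D']$ is the odd component of $[D]$.

\emph{Step 2: a splitting field for $D'$.} Put $\xi_i=T_2(c_i)\in D$. By Proposition \ref{r.center},
$$T_m(\xi_i)=e_i,\qquad\text{where } e_i=t_i^2-2\in L.$$
Let $E=L(\xi_1,\dots,\xi_n)$, so that $[E:L]\le m^n$. The maximal subfield $\cC=L(c_1,\dots,c_n)$ is obtained from $E$ by adjoining square roots, and $[\cC:L]$ is divisible by the odd number $m^n$. Hence $[E:L]=m^n$, and
\begin{equation}\label{eq.E}
E\cong L[X_1,\dots,X_n]\big/\big(T_m(X_i)-e_i\big)_{i=1}^n.
\end{equation}
The field $\cC$ splits $D$, and hence $D'$. So $[D'\otimes_LE]$ is killed by $[\cC:E]$, which is a power of $2$. This class also has odd order. Thus $E$ splits $D'$.

\emph{Step 3: the class of $D'$ over the torus.} Let $k$, $\BT$ and $M$ be as in Section \ref{sec.torus}, and put
$$\cK=\KF\otimes_{\ZF}k[\BT],\qquad u_i=\lambda_i^2.$$
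Then $\cK$ is a finitely generated $k[\BT]$-module with generic fiber $D\otimes_LM$, and $u_i+u_i^{-1}=e_i$.

We check the hypotheses of Proposition \ref{r.torus}. By the equivariance in Proposition \ref{r.center}, the twists $h_i$ act on $\cK$ by automorphisms and $\iota$ acts by an anti-automorphism. These actions lift the actions on $\BT$, so Proposition \ref{r.FN} gives (i) and (ii). The field $M(u_1^{1/m},\dots,u_n^{1/m})$ contains the root $u_i^{1/m}+u_i^{-1/m}$ of $T_m(X)=e_i$. By \eqref{eq.E} it contains a copy of $E$, so it splits $D'$. This is (iii). We conclude that
$$[D'\otimes_LM]=\sum_{i=1}^n(u_i,b_i)_m\qquad\text{for some } b_i\in M^*.$$

\emph{Step 4: descent to the center.} By Corollary \ref{r.M}, the degree $[M:L]$ is a power of $2$. Proposition \ref{r.criterion} gives $D'=D_1\otimes\cdots\otimes D_n$, where $D_i$ is cyclic of degree $m$ and contains a root $\xi_i'$ of $T_m(X)=e_i$.

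In case (b) we have $g\le n$. Each $Q_l\otimes D_l$ is cyclic of degree $2m$, being a tensor product of cyclic algebras of coprime degrees. This proves (b).

In case (a), the presentation \eqref{eq.E} shows that $\xi_i\mapsto\xi_i'$ defines an embedding of $E$ in $D$. By the Skolem--Noether theorem, we can conjugate the decomposition so that $\xi_i\in D_i$ for all $i$. The element $c_i$ has degree at most $2$ over $L(\xi_i)$, and it lies in a field of odd degree over $L$. Hence $c_i\in L(\xi_i)\subset D_i$. \qed

\section{Rationality of the center in positive genus}\label{sec.rat}

\begin{theorem}\label{thm.rat}
If $g\ge1$ and $\ord(\zeta)\equiv0\pmod4$, then $\tZF$ is a field of rational functions over $\BC$ in $6g-6+3p$ variables.
\end{theorem}

We use the no-name lemma \cite{CTS} in the following form. Suppose a linear algebraic group $G$ acts generically freely on a variety $V$, and $W$ is a $G$-equivariant vector bundle over an invariant open subset of $V$. Then $W$ descends to a vector space over $\BC(V)^G$. In particular, the fields of invariants of $W$ and of its projectivization are purely transcendental over $\BC(V)^G$.

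\begin{proof}[Proof of Theorem \ref{thm.rat}]
By Proposition \ref{r.center} and Corollary \ref{r.M}, we have $\tZF=\BC(\mathcal Y)^H$, where $\mathcal Y$ is irreducible of dimension $6g-6+3p$. Put $r=2g-2+p$.

\emph{Case 1: $r=1$.} Here $F$ is the once-punctured torus. We have $\BC[\mathcal X]=\BC[x,y,z]$ and $\tr_{\partial_1}=x^2+y^2+z^2-xyz-2$, and $H$ changes the signs of an even number of the variables. So $\BC(\mathcal X)^H=\BC(u,v,w)$, where $u=yz/x$, $v=zx/y$ and $w=xy/z$. The equation of $\mathcal Y$ becomes
$$\eta_1T_m(s_1)+2=uv+vw+wu-uvw.$$
It is linear in $w$, so $\tZF=\BC(u,v,s_1)$.

\emph{Case 2: $r\ge2$.} A representation of $\pi_1(F)$ is a tuple $(A_l,B_l,C_j)$ in $\SL_2(\BC)$ with $\prod_l[A_l,B_l]\prod_jC_j=1$. The group $H$ changes the signs of the $A_l$ and $B_l$.

Consider the dense open subset of $\mathcal Y$ where the character is irreducible and all $\tr C_j\ne\pm2$. There Lemma \ref{r.quat}(b) lets us replace the pair $(C_j,s_j)$ by the matrix $\mu_j$ with $\tr\mu_j=s_j$ and $\mu_j^m=\eta_jC_j$. Hence $\tZF=\BC(V)^{\PGL_2}$, where $V$ is the corresponding open subset of
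$$\Big\{(A_l,B_l,\mu_j)\in\PGL_2^{2g}\times\SL_2^p\ \Big|\ \prod_l[A_l,B_l]\prod_j\eta_j\mu_j^m=1\Big\}.$$
Here commutators are computed in $\SL_2$. The variety $V$ is irreducible of dimension $3r+3$.

Forgetting $A=A_g$ and $B=B_g$ maps $V$ to $V_0=\PGL_2^{2g-2}\times\SL_2^p$. The maps $a\mapsto1+a$ and $a\mapsto(1+a)(1-a)^{-1}$ are equivariant birational maps from $\mathfrak{sl}_2$ to $\PGL_2$ and to $\SL_2$ respectively. So $V_0$ is equivariantly birational to $\mathfrak{sl}_2^r$. The action of $\PGL_2$ on $\mathfrak{sl}_2^2$ is generically free, and its invariants are generated by the three inner products. By the no-name lemma, $\BC(V_0)^{\PGL_2}$ is purely transcendental.

Over a point of $V_0$ the relation reads $[A,B]=C$, for a matrix $C\in\SL_2$ which is not scalar at a general point. For matrices representing $A$ and $B$, the relation is
\begin{equation}\label{eq.lin}
AB=CBA.
\end{equation}
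It forces $\tr(CB)=\tr B$, which defines a three-dimensional space of matrices $B$. For a general $B$ in this space, $B$ and $CB$ are invertible and non-scalar, and they have the same characteristic polynomial. The solutions $A$ of \eqref{eq.lin} then form a two-dimensional space containing invertible matrices.

Thus $V$ contains an invariant subvariety which is birational to a $\mathbb P^1$-bundle over a $\mathbb P^2$-bundle over $V_0$. Both bundles are projectivizations of equivariant vector bundles. This subvariety has dimension $3r+3$, so it is dense in $V$. Two more applications of the no-name lemma complete the proof.
\end{proof}

\section{Non-rationality of the center for punctured spheres}\label{sec.nonrat}

\subsection{Formulation of the result}
Let $L$ be a finitely generated extension of $\BC$. It is \emph{unirational} if it is contained in a purely transcendental extension of $\BC$. It is \emph{stably rational} if it becomes purely transcendental after adjoining finitely many indeterminates.

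A class in $\Br(L)$ is \emph{unramified} if its residue vanishes at every discrete valuation of $L$ which is trivial on $\BC$. A stably rational field has no non-zero unramified class; see \cite{AM,CTS}.

\begin{theorem}\label{thm.nonrat}
Suppose $g=0$, $p\ge5$ is odd and $\ord(\zeta)\equiv0\pmod8$. Then $\tZF$ is unirational and has a non-zero unramified Brauer class. In particular, it is not stably rational.
\end{theorem}

\subsection{Proof of Theorem \ref{thm.nonrat}}
Unirationality follows from Corollary \ref{r.M}. Under the hypotheses, $m$ is even and $H=0$. Write
$$\pi_1(F)=\langle\gamma_1,\dots,\gamma_p\mid\gamma_1\cdots\gamma_p=1\rangle.$$
By Proposition \ref{r.center},
\begin{equation}\label{eq.Z}
\ZF=\BC[\mathcal X][s_1,\dots,s_p]\big/\big(T_m(s_j)+\tr_{\gamma_j}\big)_{j=1}^p.
\end{equation}

Put $L=\tZF$ and $Q=Q(\tr_{\gamma_1},\tr_{\gamma_2},\tr_{\gamma_1\gamma_2})$, a quaternion algebra over $L$. Apply Lemma \ref{r.quat}(a) to a representation with the generic character. We get $C_1,\dots,C_p\in Q^1$ with product $1$ and with $\tr C_j=-T_m(s_j)$. Lemma \ref{r.quat}(b) then gives $\mu_j\in Q^1$ with $\mu_j^m=-C_j$. Since $p$ is odd,
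\begin{equation}\label{eq.minus}
\mu_1^m\cdots\mu_p^m=-1.
\end{equation}
The theorem follows from the next two lemmas.

\begin{lemma}
The class of $Q$ is unramified.
\end{lemma}

\begin{proof}
Suppose $Q$ has non-zero residue at a discrete valuation, with completion $L_v$, valuation ring $\mathcal O\subset L_v$ and residue field $\kappa\supset\BC$. Then $Q\otimes L_v\cong(d,\pi)_2$, where $\pi$ is a uniformizer and $d$ is a unit whose residue $\bar d$ is not a square.

Write the elements of this algebra as $a+by$, with $a,b\in L_v(\sqrt d)$ and $y^2=\pi$. The reduced norm is $N(a)-\pi N(b)$, and the two terms have valuations of different parity. So an element of norm $1$ has $a,b\in\mathcal O[\sqrt d]$. Taking the residue of $a$ gives a homomorphism from $Q^1$ to the commutative group of elements of norm $1$ in $\kappa(\sqrt{\bar d})$.

Let $w$ be the image of $\mu_1\cdots\mu_p$. By \eqref{eq.minus} we have $w^m=-1$. Thus $w$ is a root of unity, and so $w\in\BC\subset\kappa$. Its norm is then $w^2$, whence $w^2=1$. Since $m$ is even, this gives $w^m=1$, a contradiction.
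\end{proof}

\begin{lemma}
The class of $Q$ is not zero.
\end{lemma}

\begin{proof}
We find a regular point of $\Spec\ZF$ at which $Q$ specializes to a division algebra.

Let $P=\BC(s_1,\dots,s_p,x_2,\dots,x_{p-2})$ be a field of rational functions. Put $y_j=-T_m(s_j)$, $x_1=y_1$ and $x_{p-1}=y_p$. For $1\le l\le p-2$, define over $P$
$$Q_l=Q(x_l,y_{l+1},x_{l+1}),\qquad\Delta_l=\Delta(x_l,y_{l+1},x_{l+1}).$$

We claim that the classes $[Q_l]$ are linearly independent over $\BZ_2$. One of the three arguments of $\Delta_l$ is among the variables $x_2,\dots,x_{p-2}$. Call it $x$, and call the other two $a$ and $b$. Let $P_0$ be the field generated by the variables other than $x$.

By \eqref{eq.pell}, the elements $a^2-4$ and $b^2-4$ are independent modulo squares in $P_0$. As a polynomial in $x$, $\Delta_l$ is monic and quadratic, with discriminant $(a^2-4)(b^2-4)$. So it is irreducible, and it defines a valuation of $P$ with residue field
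$$P_0\Big(\sqrt{(a^2-4)(b^2-4)}\Big).$$
The residue of $Q_l=(a^2-4,\Delta_l)_2$ is $a^2-4$, which is not a square in this field. For $l'\ne l$, both $x_{l'}^2-4$ and $\Delta_{l'}$ are units at this valuation, so $Q_{l'}$ has residue zero. This proves the claim.

Let $P'$ be the function field of the product of the Severi--Brauer varieties of the algebras $Q_l\otimes Q_{l+1}$, for $1\le l\le p-3$. By Amitsur's theorem \cite[Theorem 5.4.1]{GS}, applied to one factor at a time, the kernel of $\Br(P)\to\Br(P')$ is generated by the classes $[Q_l]+[Q_{l+1}]$. By the claim, this kernel does not contain $[Q_1]$. So over $P'$ all the $Q_l$ become isomorphic to a single division algebra $Q'$.

For each $l$ we can thus choose $U_l,V_l\in Q'^1$ such that $U_l,V_l,U_lV_l$ have traces $x_l,y_{l+1},x_{l+1}$. By the Skolem--Noether theorem, we can conjugate these pairs one after another so that $U_{l+1}=U_lV_l$. The elements
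$$U_1,\ V_1,\ \dots,\ V_{p-2},\ (U_{p-2}V_{p-2})^{-1}$$
then have product $1$ and traces $y_1,\dots,y_p$. They define a representation of $\pi_1(F)$. By \eqref{eq.Z}, its character extends to a homomorphism $\varphi:\ZF\to P'$ with $\varphi(s_j)=s_j$.

Let $\mathfrak p=\ker\varphi$. The character is irreducible, so $\mathcal X$ is smooth there. The extension \eqref{eq.Z} is \'etale at $\mathfrak p$, because $T_m'(s_j)\ne0$ in $P'$. Hence the local ring $\ZF_{\mathfrak p}$ is regular.

The two entries of the symbol
$$Q=\big(\tr_{\gamma_1}^2-4,\ \Delta(\tr_{\gamma_1},\tr_{\gamma_2},\tr_{\gamma_1\gamma_2})\big)_2$$
are units in this local ring. So the symbol defines a class in $\Br(\ZF_{\mathfrak p})$, whose image under $\varphi$ is $[Q']\ne0$. Since $\Br(\ZF_{\mathfrak p})$ injects into $\Br(L)$, we conclude that $[Q]\ne0$.
\end{proof}

\begin{remark}
The division algebra of fractions of a quantum torus at a root of unity has purely transcendental center. So under the hypotheses of Theorem \ref{thm.nonrat}, $\tKF$ is not of this form. The bound on $p$ is needed, since for $p=3$ the skein algebra is the polynomial ring in the peripheral loops. For even $p$ the right side of \eqref{eq.minus} is $+1$, and our argument gives no information.
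\end{remark}

\begin{thebibliography}{FKL2}

\bibitem[AM]{AM} Artin, Michael; Mumford, David, {\em Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) {\bf 25} (1972), 75--95.

\bibitem[AG]{AG} Auslander, Maurice; Goldman, Oscar, {\em The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. {\bf 97} (1960), 367--409.

\bibitem[Ba]{Ba} Barrett, John W., {\em Skein spaces and spin structures}, Math. Proc. Cambridge Philos. Soc. {\bf 126} (1999), 267--275.

\bibitem[BW1]{BW1} Bonahon, Francis; Wong, Helen, {\em Quantum traces for representations of surface groups in $\SL_2(\BC)$}, Geom. Topol. {\bf 15} (2011), 1569--1615.

\bibitem[BW2]{BW2} Bonahon, Francis; Wong, Helen, {\em Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. {\bf 204} (2016), 195--243.

\bibitem[Bu]{Bu} Bullock, Doug, {\em Rings of $\SL_2(\BC)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. {\bf 72} (1997), 521--542.

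\bibitem[CTS]{CTS} Colliot-Th\'el\`ene, Jean-Louis; Sansuc, Jean-Jacques, {\em The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

\bibitem[DS]{DS} Detcherry, Renaud; Santharoubane, Ramanujan, {\em An embedding of skein algebras of surfaces into localized quantum tori from Dehn--Thurston coordinates}, Geom. Topol. {\bf 29} (2025).

\bibitem[Div]{Div} {\em Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces}, preprint, arXiv:2612.37464.

\bibitem[FKL1]{FKL1} Frohman, Charles; Kania-Bartoszynska, Joanna; L\^e, Thang, {\em Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. {\bf 215} (2019), 609--650.

\bibitem[FKL2]{FKL2} Frohman, Charles; Kania-Bartoszynska, Joanna; L\^e, Thang, {\em Dimension and trace of the Kauffman bracket skein algebra}, arXiv:1902.02002.

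\bibitem[GS]{GS} Gille, Philippe; Szamuely, Tam\'as, {\em Central simple algebras and Galois cohomology}, Cambridge Studies in Advanced Mathematics {\bf 101}, Cambridge University Press, 2006.

\bibitem[Go]{Go} Goldman, William M., {\em The symplectic nature of fundamental groups of surfaces}, Adv. Math. {\bf 54} (1984), 200--225.

\bibitem[MR]{MR} Maclachlan, Colin; Reid, Alan W., {\em The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics {\bf 219}, Springer, 2003.

\bibitem[Ma]{Ma} March\'e, Julien, {\em The Kauffman skein algebra of a surface at $\sqrt{-1}$}, Math. Ann. {\bf 351} (2011), 347--364.

\bibitem[PS]{PS} Przytycki, J\'ozef H.; Sikora, Adam S., {\em Skein algebras of surfaces}, Trans. Amer. Math. Soc. {\bf 371} (2019), 1309--1332.

\bibitem[RBC]{RBC} Rapinchuk, Andrei S.; Benyash-Krivets, Valery V.; Chernousov, Vladimir I., {\em Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. {\bf 93} (1996), 29--71.

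\bibitem[RS]{RS} Rowen, Louis H.; Saltman, David J., {\em Dihedral algebras are cyclic}, Proc. Amer. Math. Soc. {\bf 84} (1982), 162--164.

\bibitem[Wh]{Wh} Whang, Junho Peter, {\em Nonlinear descent on moduli of local systems}, Israel J. Math. {\bf 240} (2020), 935--1004.

\bibitem[Yu]{Yuan} Yuan, Ronghan, {\em The Brauer class of the Kauffman bracket skein algebra and the $K_2$ of the character variety}, preprint, arXiv:2612.40715.

\end{thebibliography}

\end{document}
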